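\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
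\newcommand{\co}{\mathfrak{co}}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Step}[2]{\par\medskip\noindent #1.\ \emph{#2.}\ }

\title{Homogeneous contact-hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32M10, 53C26, 53D10}
\keywords{holomorphic contact structure; hyperbolicity; homogeneous manifold; quaternionic K\"ahler manifold; twistor space}

\begin{document}

\begin{abstract}
A holomorphic contact manifold is contact-hyperbolic when the discs tangent to its contact planes define a distance. We classify the homogeneous ones, in every dimension.

From dimension five on, a simply connected contact manifold is homogeneous and contact-hyperbolic just when it is the twistor space of a homogeneous quaternionic K\"ahler manifold of negative scalar curvature. These spaces are known explicitly, and there are finitely many in each dimension.

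In dimension three there are exactly five: two twistor spaces, and three domains in the standard contact $\C^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper finds all contact-hyperbolic manifolds whose automorphism group acts transitively.

Let $V$ be a holomorphic contact structure on a connected complex manifold $M$ of dimension $2N+1\ge3$. A holomorphic curve or complex submanifold tangent to $V$ is \emph{isotropic}. Demailly \cite{Dem97} used isotropic discs to define a version of the Kobayashi pseudodistance. When it separates points, $(M,V)$ is \emph{contact-hyperbolic}. Forstneri\v c \cite{For17} discovered that this can happen even on $\C^{2N+1}$.

Bracci, McKay and Ugolini \cite{BMU} began the study of the symmetries of these manifolds. They proved that the automorphism group $\Aut_VM$ is a Lie group acting properly. They built examples by lifting Kobayashi hyperbolic symplectic manifolds; each lift carries a $\C$-complete Reeb vector field. In dimension three, they identified the most symmetric lift. They sought a classification of examples with large groups, like that of Isaev \cite{Isa07} in Kobayashi hyperbolicity.

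The basic case of that problem is the homogeneous one. It has two classical models. Boothby \cite{Boo61} and Wolf \cite{Wol65} classified the compact simply connected homogeneous contact manifolds: they are the twistor spaces of the compact quaternionic symmetric spaces. (By \cite{OAI26,HLW26}, these are all of the contact Fano manifolds.) Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP63} and Nakajima \cite{Nak85} proved that the homogeneous Kobayashi hyperbolic manifolds are Siegel domains. Siegel domains occur in continuous families. One might expect their symplectic lifts to do the same. We show that such lifts exist only in dimension three, and that the classification is governed by quaternionic geometry.

\subsection{Statement of the main theorems}
Let $B$ be a quaternionic K\"ahler manifold of real dimension $4N$, with nonzero scalar curvature. For $N=1$ this means a half conformally flat Einstein manifold. The \emph{twistor space} of $B$ is the $2$-sphere bundle of compatible complex structures on the tangent spaces of $B$. It is a complex manifold of dimension $2N+1$, and its horizontal distribution is a holomorphic contact structure \cite{Sal82}.

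The homogeneous $B$ of negative scalar curvature are known. B\"ohm and Lafuente \cite{BL23} proved that they are the \emph{Alekseevskii spaces}, which were classified in \cite{Ale75,dWVP92,Cor96}. There are finitely many in each dimension, up to scale. They include the noncompact quaternionic symmetric spaces, and infinitely many spaces that are not symmetric.

We also need three domains in $\C^3_{z,w,y}$, each with contact form $dy-w\,dz$:
\begin{align*}
M_1&=\{\Im z>|w|^2\},\\
M_2&=\{\Im z>0,\ \Im w>0\},\\
M_3&=\{\Im z>0,\ \Im y>\Im z\,\Re w\}.
\end{align*}
The first two are symplectic lifts of the ball and the bidisc; $M_1$ is the main example of \cite{BMU}. The third is not a lift.

A contact manifold is \emph{homogeneous} if $\Aut_VM$ acts transitively. Homogeneity and contact hyperbolicity pass to the universal covering space.

\begin{theorem}[Classification theorem]\label{thm:main}
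Every simply connected homogeneous contact-hyperbolic manifold is isomorphic either to the twistor space of a homogeneous quaternionic K\"ahler manifold of negative scalar curvature, or to one of $M_1,M_2,M_3$.
\end{theorem}

\begin{theorem}[Existence theorem]\label{thm:converse}
All of the manifolds in Theorem~\ref{thm:main} are homogeneous and contact-hyperbolic. No two are isomorphic, except for twistor spaces of homothetic manifolds.
\end{theorem}

For symmetric $B$, the hyperbolicity goes back to Griffiths and Schmid \cite{GS69}. The hypotheses of Theorem~\ref{thm:main} involve no curvature condition, no compact curve and no real structure. The proof has to produce all three.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item There are exactly five simply connected homogeneous contact-hyperbolic $3$-folds: $M_1,M_2,M_3$ and the twistor spaces of real hyperbolic $4$-space and of the complex hyperbolic plane.
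\item A homogeneous contact-hyperbolic manifold of dimension at least five is covered by rational curves, and has no $\C$-complete Reeb vector field.
\item No Kobayashi hyperbolic manifold has a contact structure invariant under a transitive group.
\item If a simply connected homogeneous contact-hyperbolic manifold of dimension at least five covers a compact contact manifold, then it is the twistor space of a symmetric space.
\end{enumerate}
\end{corollary}

We follow a strategy from the theory of homogeneous K\"ahler manifolds \cite{VGP63,DN88}: take an abelian ideal, and grade the Lie algebra by an associated dilation. That theory rests on the positivity of a K\"ahler form, which we do not have. We use two substitutes. The symplectic form on the contact planes makes the weights of the dilation symmetric. Most weights would then give rise to an entire isotropic curve, and so cannot occur.

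\subsection{Organisation of the paper}
Section~\ref{sec:homog} collects our tools. Section~\ref{sec:Reeb} classifies homogeneous Reeb manifolds. Section~\ref{sec:twistor} gives a criterion for recognising twistor spaces, and treats semisimple groups. Section~\ref{sec:ideals} constructs dilations from abelian ideals. Sections~\ref{sec:one} and~\ref{sec:two} analyse the two kinds of dilation. Section~\ref{sec:proofs} proves the main theorems.

\section{Homogeneous contact manifolds}\label{sec:homog}
In this section we translate the contact structure into Lie algebra terms. We then give the two lemmas through which hyperbolicity enters.

\subsection{The moment map}
Until Section~\ref{sec:proofs}, $(M,V)$ is simply connected and contact-hyperbolic, and $G\subseteq\Aut_VM$ is a closed connected transitive subgroup. Fix $p\in M$ and let $T=T_pM$. By \cite[Theorem~3.5]{BMU}, the stabiliser $K$ of $p$ is compact. It is connected, and its Lie algebra $\fk$ contains no nonzero $\ad$-nilpotent element.

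Elements of $\fg_\C$ give holomorphic contact vector fields. We use the bracket of $G$, which is minus the bracket of vector fields. For $\fu\subseteq\fg_\C$, write $\fu p\subseteq T$ for the set of values at $p$. Let $\fq\subset\fg_\C$ consist of the elements vanishing at $p$. For $x\in\fg$, denote by $jx$ an element of $\fg$ with $jx(p)=ix(p)$.

A contact vector field is determined by its \emph{Hamiltonian}, its image in the line bundle $L=TM/V$. Evaluating Hamiltonians at $p$ gives a covector $h\in\fg_\C^*$, defined up to scale. As the point moves, $[h]$ varies holomorphically and equivariantly. The Cartan formula shows that $h([x,y])$, for $x,y\in\ker h$, is the symplectic form of $V_p$ applied to $x(p),y(p)$. Hence
\begin{equation}\label{eq:q}
\fq=\{x\in\ker h: h([x,\ker h])=0\}.
\end{equation}

\subsection{Entire isotropic curves}
Every isotropic map $\C\to M$ is constant. Every isotropic immersed submanifold of $M$ is Kobayashi hyperbolic.

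\begin{lemma}\label{lem:Heis}
Take $x,y\in\fg$ with $0\ne x(p)\in V_p$ and $y(p)=ix(p)$. Suppose that $u=[x,y]$ commutes with $x$ and $y$. Then the flow line of $iu$ through $p$ is not defined for all positive times. In particular, $u\ne0$.
\end{lemma}
\begin{proof}
Otherwise define $\gamma\colon\C\to M$ by
\[
\gamma(a+ib)=\exp(ax+by)\exp\bigl(\tfrac i4(a^2+b^2)u\bigr)p.
\]
Transport $\partial_a\gamma$ and $\partial_b\gamma$ back to $p$ by these two contact maps. We get the values at $p$ of
\[
x+\tfrac12(b+ia)u,\qquad y+\tfrac12(-a+ib)u.
\]
The second value is $i$ times the first. Both lie in $V_p$, since $h(u)=0$. So $\gamma$ is a nonconstant entire isotropic curve.
\end{proof}

\begin{corollary}\label{cor:abelian}
If $\fu\subseteq\fg$ is abelian, the largest complex subspace of $\fu p$ is zero or a line transverse to $V_p$.
\end{corollary}

\subsection{Siegel domains}
Throughout the paper, a \emph{weight} of an operator is the real part of an eigenvalue. Its \emph{weight space} is the sum of the corresponding generalised eigenspaces.

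Nakajima \cite{Nak85} proved that every homogeneous Kobayashi hyperbolic manifold is a homogeneous Siegel domain
\[
\mathcal D=\{(z,w)\in E_\C\times U:\Im z-H(w,w)\in\Omega\}.
\]
Here $\Omega\subset E$ is an open convex cone containing no line, and $H$ is an $\Omega$-positive Hermitian map. We use the following standard facts \cite{PS69,Kan71}.

The domain is contractible, and every compact connected group of automorphisms has a fixed point. The group $(\Aut\mathcal D)^0$ is the identity component of a real algebraic group. Its maximal triangular subgroups are conjugate and simply transitive, with trivial centraliser. One of them has Lie algebra $\fs=\fs_0\oplus U\oplus E$, where $\fs_0$ consists of linear vector fields, $U$ of Heisenberg translations, and $E$ of real translations in $z$.

The algebra $\fs_0$ contains commuting diagonalisable fields $D^0_1,\dots,D^0_\rho$, with dual basis $\alpha_1,\dots,\alpha_\rho$. The sum of their nonzero weight spaces in $\fs$ is $[\fs,\fs]$. Their weights on $U$ have the form $\alpha_k/2$. Their weights on $E$ are the $\alpha_k$ and some of the $(\alpha_k+\alpha_l)/2$. The $\alpha_k$-weight space of $\fs$ is a line $\R e_k$, and each nonzero ideal of $\fs$ contains some $e_k$. The vector $e=\sum e_k$ lies in $\Omega$. At the base point $(ie,0)$, each $x\in\fs_0$ has the same value as $i[x,e]$. If $\rho=1$ then $\dim E=1$; if $\rho=2$ then $\Omega$ is a Lorentz cone.

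\begin{lemma}\label{lem:Siegel}
Let $\ff$ be a transitive Lie algebra of complete holomorphic vector fields on a Kobayashi hyperbolic manifold. We can realise the manifold as a Siegel domain so that:
\begin{enumerate}
\item $[\ff,\ff]\supseteq[\fs,\fs]$;
\item $\ff$ contains linear fields $D_k$, each the sum of $D^0_k$ and an elliptic field which commutes with all $D^0_l$ and all $e_l$;
\item every nilpotent ideal of $\ff$ is an ideal of $\fs$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar\ff$ be the algebraic hull of $\ff$; it has the same derived algebra and normalises every ideal of $\ff$. Its connected group is the product of a compact subgroup and a triangular subgroup. The first has a fixed point, so the second is transitive. We can therefore arrange $\fs\subseteq\bar\ff$. This gives (1).

Choose a maximal reductive subalgebra of $\bar\ff$ containing the $D^0_k$, and let $\mathfrak z$ be the compact part of its centre. By transitivity, $\bar\ff$ is the sum of $\ff$ and a compact subalgebra. Since $\ff\supseteq[\bar\ff,\bar\ff]$, we get $\bar\ff=\ff+\mathfrak z$. The fields in $\mathfrak z$ commute with the $D^0_k$, so are linear. They normalise $\fs$, so commute with the $e_k$. This gives (2).

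The centre of $\bar\ff$ is trivial. So a nilpotent ideal lies in the unipotent radical, hence in $\fs$.
\end{proof}

\section{Homogeneous Reeb manifolds}\label{sec:Reeb}
In this section we show that symmetry of weights rules out all but two homogeneous symplectic lifts.

\begin{proposition}\label{prop:Reeb}
Suppose that $M$ has a $\C$-complete Reeb vector field $r$, and that $G$ preserves $\C r$. Then $M$ is isomorphic to $M_1$ or $M_2$.
\end{proposition}
\begin{proof}
\Step{1}{The quotient}
Let $\xi$ be the contact form with $\xi(r)=1$. For $x\in\fg$, the derivative of $\xi(x)$ along $r$ is constant. If it is nonzero for some $x$, the zero set of $\xi(x)$ meets each flow line of $r$ once, transversally. Otherwise $r$ commutes with $G$, and the flow lines are the components of the joint level sets of the functions $\xi(x)$.

In both cases the flow lines are the fibres of an equivariant holomorphic principal bundle $M\to S$, with group $\C/\Lambda$ for a discrete $\Lambda$. Discs in $S$ lift to isotropic discs, so $S$ is Kobayashi hyperbolic, as in \cite{BMU}. Thus $S$ is a Siegel domain, and $\Lambda=0$. The form $d\xi$ descends to a symplectic form $\omega$ on $S$, which $G$ preserves up to scale.

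\Step{2}{The weights}
Apply Lemma~\ref{lem:Siegel}. The algebra $[\fs,\fs]$ preserves $\omega$, so the coefficients of $\omega$ are independent of $z$. Along $w=0$, therefore, $\omega$ is a constant symplectic form $\omega_0$ on $E_\C\oplus U$. The $D_k$ rescale $\omega_0$. So their weights on $E_\C\oplus U$, with multiplicities, are symmetric about a point.

Suppose that $U\ne0$. The symmetry must exchange the weights of $E$ with those of $U$. No difference of weights of $U$ equals $\alpha_1-\alpha_2$. So $\rho=1$, $\dim U=1$, and $S$ is the ball $\{\Im z>|w|^2\}$.

Suppose that $U=0$. The convex hull of the weights is a simplex with $\rho$ vertices, so $\rho=2$. If $\dim E>2$, some $n\in[\fs,\fs]$ has $n^2e_2=e_1$. Then $\omega_0(e_1,e_2)=-\omega_0(ne_2,ne_2)=0$. But $e_1$ can only pair with $e_2$. So $\dim E=2$, and $S$ is a product of two half planes.

In both cases invariance under translations makes $\omega$ a constant multiple of $dz\wedge dw$. The lift of $(S,\omega)$ is unique, since $H^1(S,\C)=0$ \cite[Theorem~1.1]{BMU}.
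\end{proof}

\section{Twistor spaces}\label{sec:twistor}
In this section we give an algebraic criterion for $M$ to be a twistor space, and apply it to semisimple groups.

\subsection{Recognising twistor spaces}
\begin{proposition}\label{prop:twistor}
Suppose that $M$ is not compact and that $\fg$ has a subalgebra $\fc\cong\so(3)$. Suppose that $\mu=(\mu_1,\mu_2,\mu_3)\colon\fg\to\R^3$ is a $\fc$-equivariant linear map so that:
\begin{enumerate}
\item $\mu|_\fc\ne0$ and $h|_\fg=\mu_1+i\mu_2$;
\item the form $\mu_3([jx,x])$ is definite on a complex subspace $V'\subseteq V_p$ that contains its own symplectic orthogonal.
\end{enumerate}
Then $M$ is the twistor space of a homogeneous quaternionic K\"ahler manifold of negative scalar curvature.
\end{proposition}
\begin{proof}
Let $\fm=\ker\mu$ and $\fk'=\fk\cap\fm$, so $\fg=\fc\oplus\fm$. By \eqref{eq:q}, the rotation about the third axis lies in $\fk$. So $V_p=\fm/\fk'$.

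The forms $\omega_k(x,y)=\mu_k([x,y])$ on $\fm$ are rotated by $\fc$, and $\omega_1+i\omega_2$ is the complex symplectic form of $V_p$. So $\omega_1$ and $\omega_2$ have kernel $\fk'$. Rotating, so does $\omega_3$, and $\fc$ normalises $\fk'$. On $V_p$, the operator $I_3=-\omega_1^{-1}\omega_2$ is the complex structure. Rotating again, $I_1=-\omega_2^{-1}\omega_3$ and $I_2=-\omega_3^{-1}\omega_1$ also have square $-1$. Clearly $I_1I_2I_3=-1$. So the $\omega_k$ are the K\"ahler forms of a quaternionic Hermitian inner product $g$, possibly indefinite.

By (2), $g$ is definite on $V'$. The $g$-orthogonal of $V'$ is $I_1$ applied to its symplectic orthogonal, so lies in $I_1V'$. Hence $g$ is definite.

Let $K'\subset K$ and $K_0\supset K$ be the compact connected groups with Lie algebras $\fk'$ and $\fc+\fk'$. The $\mu_k$ define invariant $1$-forms on $G/K'$. They form a connection on $G/K'\to B=G/K_0$, with curvature $-(\omega_1,\omega_2,\omega_3)$. So the closed forms $d(t\mu_k)$ on $\R_{>0}\times G/K'$ satisfy the quaternionic relations. By Hitchin's lemma \cite[Lemma~6.8]{Hit87}, they define a pseudo-hyperk\"ahler cone. By Swann \cite{Swa91}, this is the cone associated to a quaternionic K\"ahler metric $\pm g$ on $B$, of nonzero scalar curvature. The twistor space is $G/K$, with the complex and contact structures determined by $\mu_1+i\mu_2$. This is $(M,V)$. Since $B$ is not compact, Myers's theorem makes the scalar curvature negative.
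\end{proof}

\subsection{Semisimple groups}
\begin{proposition}\label{prop:ss}
If $\fg$ is semisimple then $M$ is the twistor space of a noncompact quaternionic symmetric space.
\end{proposition}
\begin{proof}
Identify $h$ with an element of $\fg_\C$, so $[\fq,h]\subseteq\C h$. If $[\fq,h]=0$ then $G$ preserves a contact form. Its Reeb field commutes with $G$, so is $\C$-complete. But the proof of Proposition~\ref{prop:Reeb} shows that some element of $\fg$ then rescales that form nontrivially. So $[\fq,h]=\C h$, and $h$ is nilpotent.

Let $\fp\supseteq\fq$ be the Jacobson--Morozov parabolic subalgebra of $h$, with nilradical $\fu$. We get an equivariant holomorphic map $M\to G_\C/P$ with open image. So $\fp+\bar\fp=\fg_\C$ and $\fu\cap\bar\fu=0$. Let $F$ be the component through $p$ of the fibre. It is isotropic, because $h$ is orthogonal to $\fp$. It is homogeneous under $\ff=\fg\cap\fp$.

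The unipotent radical of $\ff_\C=\fp\cap\bar\fp$ is the direct sum of the conjugate ideals $\fu\cap\bar\fp$ and $\bar\fu\cap\fp$. Its real form $\fn$ therefore has an $\ff$-invariant complex structure, and all weights on $\fn$ have even multiplicity. Moreover $\fn\cap\fk=0$, so $\fn$ acts effectively on $F$. If $\fn\ne0$, Lemma~\ref{lem:Siegel} shows that it contains some $e_k$, whose weight has multiplicity one. So $\fn=0$, and $\bar\fp$ is opposite to $\fp$.

Now $F$ is a bounded domain with a transitive reductive algebra. By Borel's theorem \cite{Bor54}, it is symmetric, and $\ff_\C\cap\fq$ is parabolic in $\ff_\C$. So $P\cdot[h]$ has an open orbit which is compact. Hence $P\cdot[h]$ and $G_\C\cdot[h]$ are compact. Thus $h$ is a highest root vector, $\fq=\fp$, and $\fk_\C=\fp\cap\bar\fp$. As $\fk$ contains no ideal of $\fg$, the algebra $\fg_\C$ is simple.

The highest root grades $\fg_\C$ in degrees $-2,\dots,2$, with $\fk_\C$ in degree zero. A compact root of degree $\pm1$ would give an isotropic rational curve. So these roots are noncompact, and the highest root is compact. This is Wolf's description \cite{Wol65} of the quaternionic real form. Proposition~\ref{prop:twistor} applies, with $\mu$ the projection to the compact subalgebra of the highest root.
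\end{proof}

\section{Abelian ideals}\label{sec:ideals}
In this section we attach a fibration of $M$ to each abelian ideal, and use it to grade $\fg$.

\subsection{The fibration}
Let $\fa\subseteq\fg$ be a nonzero abelian ideal. It meets $\fk$ trivially. By homogeneity, $h|_\fa\ne0$. So we have an equivariant holomorphic map
\[
M\longrightarrow Y\subseteq\mathbb P(\fa_\C^*),\qquad p\longmapsto[h|_\fa],
\]
onto a $G$-orbit $Y$. Let $F$ be the fibre through $p$, and $\ff\subseteq\fg$ its stabiliser. Let $\fl$ and $\fl_F$ be the images of $\fg$ and $\ff$ in $\mathfrak{gl}(\fa)$. Set
\[
\fo=\fa_\C\cap\ker h,\qquad \fr=\fa\cap\ker h.
\]
Both are preserved by $\ff$.

\begin{lemma}\label{lem:fibration}\leavevmode
\begin{enumerate}
\item $T_pF=\fa_\C p+(\fo p)^\perp$, where $\perp$ is the symplectic orthogonal in $V_p$. So $\dim Y=\dim\fo p$.
\item If $\dim\fa\ge2$ then $\fr$ has codimension two in $\fa$. The space $\fr p$ is totally real, and $\fl\to\Hom(\fr,\fa/\fr)$ is onto.
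\item Either $\fa p$ is totally real, or $\fa=\fr\oplus\fb$ where $\fb p$ is a complex line. In the second case $Y$ is a hypersurface and $\ff$ preserves $\fb$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential of $M\to Y$ takes $x(p)$ to $h([x,\cdot])|_\fo$. This gives (1).

If $\fr$ has codimension one, then $Y$ consists of real points, so is a point. The Hamiltonians of $\fr$ then vanish identically, so $\fr=0$. Corollary~\ref{cor:abelian} shows that $\fr p$ is totally real. So every real linear map $\fr\to\C$ is given by symplectic pairing with a vector of $V_p$. This proves (2).

The alternative in (3) is Corollary~\ref{cor:abelian}. In the second case $\fa_\C\cap\fq$ is a line, whose real and imaginary parts span $\fb$. By \eqref{eq:q}, this line is the conormal to $Y$ at $[h|_\fa]$.
\end{proof}

\subsection{Dilations}
\begin{definition}
A \emph{dilation} is a pair $D\in\fg$, $0\ne e\in\fa$, with
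\[
[D,e]=e,\qquad D(p)=ie(p).
\]
\end{definition}
The orbit of $p$ under this pair is a half plane. In particular, the flow line of $ie$ through $p$ is defined for all positive times.

Let $\fg_\lambda$ be the weight spaces of $\ad D$, and similarly for $\fa$, $\fr$, $\ff$ and $\fl$; note that $D\in\ff$. The map $x\mapsto x^\sharp=x+i[e,x]$ is an automorphism of $\fg_\C$, and $D^\sharp=D-ie$ lies in $\fq$. So $D^\sharp$ acts on $T$. Its weight spaces $T_\lambda$ are spanned over $\C$ by the $x^\sharp(p)$, $x\in\fg_\lambda$. We have
\begin{equation}\label{eq:sharp}
x(p)=x^\sharp(p)+i[x,e](p).
\end{equation}
Let $c$ be the weight of $T/V_p$. It is also the weight of $\fa/\fr$. Let $V_\lambda=T_\lambda\cap V_p$.

\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}
\item $V_\lambda$ is dual to $V_{c-\lambda}$, and $T_\lambda=V_\lambda$ for $\lambda\ne c$.
\item If $\lambda\ne0$ and $\fa_{\lambda+1}=0$, evaluation at $p$ embeds $\fg_\lambda$ in $T_\lambda$.
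\item If $\fa_\lambda=0$, then $x\mapsto x^\sharp(p)$ maps $\fg_\lambda$ onto $T_\lambda$. If $e\in\fr$ and $\fr_\lambda=0$, it maps $\ff_\lambda$ onto $T_\lambda\cap T_pF$.
\item If $\lambda\ne0,c$ and $\fa_\lambda=\fa_{\lambda+1}=0$ and $\fg_\lambda$ is abelian, then $\fg_\lambda=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The symplectic form gives (1). Elements of $\fg_\lambda$, $\lambda\ne0$, are $\ad$-nilpotent, which gives (2). For (3), write a vector of $T_\lambda$ as $x(p)$ with $x\in\fg$, or $x\in\ff$, and take the $T_\lambda$-component of \eqref{eq:sharp}. In (4), $\fg_\lambda p=V_\lambda$, so Corollary~\ref{cor:abelian} applies.
\end{proof}

Suppose that $\fr\ne0$. On each fibre of $M\to Y$, the corresponding ideal $\fr$ spans a holomorphic foliation. Together these form a $G$-invariant foliation of $M$. Let $O$ be the leaf through $p$. It is homogeneous and isotropic. Apply Lemma~\ref{lem:Siegel} to $O$, with base point $p$, and lift the $D_k$ to $\ff$. Let $D=\sum D_k$ and $e=\sum e_k$.

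\begin{lemma}\label{lem:dilation}
The pair $(D,e)$ is a dilation with $e\in\fr$. We have $\fr=\fr_1\oplus\fr_{1/2}$ with $\fr_1=E$. If $\fr_{1/2}=0$ then $O$ is the tube $\fr+i\Omega$. If $\fr_{1/2}\ne0$ then $\fl_{1/2}\ne0$.
\end{lemma}
\begin{proof}
The algebra $\fr$ is an ideal of $\fs$, so is graded. It meets $\fs_0$ trivially, since $x(p)=i[x,e](p)$ for $x\in\fs_0$, while $\fr p$ is totally real. As $\fr p$ is a real form of $T_pO$, we find that $\fr_1=E$ and that $\fr_{1/2}$ is a real form of $U$. Finally, $[U,x]\ne0$ for every nonzero $x\in U$.
\end{proof}

An abelian ideal is \emph{minimal} if $\fl$ acts irreducibly on it. Then $\fl$ is reductive, so the weights of any element of $\fl$ on $\fl$ are symmetric about zero.

\section{Dilations with one weight}\label{sec:one}
In this section we show that a dilation with a single weight on $\fa$ leads to a conformal structure on an abelian ideal.

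\begin{proposition}\label{prop:one}
Let $\fa$ be a minimal abelian ideal, and $(D,e)$ a dilation with $\fa=\fa_1$. Suppose either that $\dim\fa=1$, or that $\dim\fa\ge3$ and $(D,e)$ comes from Lemma~\ref{lem:dilation}. Then $M$ is one of the manifolds in Theorem~\ref{thm:main}, and $\fg=\fg_0\oplus\fg_{1/2}\oplus\fg_1$. If $\dim\fa=1$ then $\dim M=3$.
\end{proposition}
\begin{proof}
\Step{1}{The grading}
Here $c=1$. A lowest negative weight space of $\fg$ would be abelian, contradicting Lemma~\ref{lem:weights}(4). By (1) and (2) of that lemma, all weights lie in $[0,1]$. By (4) there are none in $(\frac12,1)$, and so by duality none in $(0,\frac12)$. Thus
\[
\fg=\fg_0\oplus W\oplus\fg_1,\qquad W:=\fg_{1/2}\cong V_{1/2},
\]
and $\fg_1$ is an abelian ideal. For the rest of this proof, $Y,F,\ff,\fl,\fr,\fb$ refer to $\fg_1$.

\Step{2}{The ideal $\fg_1$}
By Lemma~\ref{lem:fibration}, $T_pF=T_{1/2}\oplus T_1$. So \eqref{eq:sharp} gives $x(p)=i[x,e](p)$ for $x\in\ff_0$, and
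\[
T_1=\fg_1p+i[\ff_0,e]p.
\]
If $\fg_1p$ is totally real, it follows that $[\ff_0,e]=\fg_1$. Otherwise $[\ff_0,e]+\fb=\fg_1$.

Suppose that $\dim\fa\ge3$. Then $[\ff_0,e]\subseteq\fr\cap\fa$. So the second alternative holds, and $[\ff_0,e]=\fr\subset\fa$. Counting codimensions, $\fa=\fg_1$.

Suppose that $\dim\fa=1$. In the first alternative $\fg_1=\R e$ and $V_p=V_{1/2}$. The symplectic form $h([x,y])$ on $W$ then takes values in the real line $\R h(e)$. This is impossible for a nonzero complex bilinear form. So the second alternative holds, and $\dim\fg_1\le3$.

Thus in both cases $\fg_1=\fr\oplus\fb$ and $Y$ is a hypersurface. If $Y$ lies in a hyperplane, its conormal is constant. Then $\fb$ is an ideal of the form $\C r$, and Proposition~\ref{prop:Reeb} applies. So assume otherwise; in particular $\dim\fg_1\ge3$.

\Step{3}{The hypersurface $Y$ lies in a real smooth quadric}
Suppose first that $\dim\fg_1=3$. The real algebra $\fl$ is transitive on the curve $Y$. Complexifying, $Y$ has an algebra of projective symmetries of dimension at least two. By the classical theorem of Klein and Lie, $Y$ lies in a conic. Such an algebra preserves only one smooth conic, so that conic is real.

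Suppose that $\dim\fg_1\ge4$. Then $\fg_1=\fa$ and $\fl$ is reductive. The algebra $\ff_0$ stabilises the tube $O$, so $\fl_F$ preserves $\fr$, $\fb$ and the cone $\Omega$. It acts on $\fb$ by complex scalars, and $\fl/\fl_F\cong\Hom(\fr,\fb)$. If an operator $n$ with $n^2=0$ generates a group preserving $\Omega$, then $n=0$, since $\Omega$ contains no line. Hence the weights of $D_k$ on $\fl_F$ lie in $\{0,\pm\frac12\}$.

Let $c_k$ be the weight of $D_k$ on $\fb$, so $\sum c_k=1$. The weights of $D_k$ on $\fl/\fl_F$ include $c_k-1$, and are at most $c_k$. By symmetry, $1-c_k\le\max(c_k,\frac12)$, so $c_k\ge\frac12$. As $\dim\fr\ge2$, we get $\rho=2$ and $c_1=c_2=\frac12$.

Grade by $D_1-D_2$ for the rest of this step. Its weights on $\fa$ are $1$ on $e_1$, $-1$ on $e_2$, and $0$ on a complement $\fa'$. Its weights on $\fl$ are $0,\pm1$, by the same remark about $n$. By irreducibility,
\[
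\fa=\R e_1+\fl_{-1}e_1+\fl_{-1}^2e_1.
\]
The orbit of $[e_1]$ is locally parameterised by $e_1+xe_1+\frac12x^2e_1$, $x\in\fl_{-1}$. Here $xe_1$ runs over $\fa'$. Since $\fl_{-1}$ is abelian, $x^2e_1\in\R e_2$ is a quadratic function of $xe_1$. So the orbit is open in a quadric, which is smooth by irreducibility. Thus $\fl$ lies in a conformal algebra $\co(\fa)$. By dimension, it contains the weight spaces $\co(\fa)_{\pm1}$, which generate $\so(\fa)$. The only hypersurface orbit of $\so(\fa_\C)$ is the quadric, so it contains $Y$.

In both cases we obtain a real inner product $\langle\,,\rangle$ on $\fg_1$, preserved by $\fl$ up to scale, for which $h|_{\fg_1}$ is null. The plane $\fb$ is spanned by the real and imaginary parts of the vector dual to $h$, and $\fr=\fb^\perp$. So $\fb$ is definite; we take it to be positive.

\Step{4}{Signature $(2,1)$}
For $h'\in\fg_{1,\C}^*$, consider the form $h'([\cdot,\cdot])$ on $W_\C$. Its rank is $\frac12\dim W$ when $[h']\in Y$. So its rank is at most $\frac12\dim W$ for every null $h'$. For $0\ne x\in W$, the bracket $[x,jx]$ lies in the line $\fr$, and is nonzero by Lemma~\ref{lem:Heis}. So a real null $h'$ with $h'|_\fr\ne0$ gives a nondegenerate form. Hence $W=0$ and $\dim M=3$.

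The image of $\fl$ in $\so(2,1)$ is everything or a Borel subalgebra. In the second case the image of $D$ vanishes, since it fixes the nonreal point $[h]$ of the conic. So in both cases we can assume that $D$ acts on $\fg_1$ as the identity.

Identify $\fg_1$ with the real polynomials of degree at most two, and $Y$ with the upper half plane, so that $[h]$ is evaluation at $z\in Y$. The polynomial $1$ is a Reeb vector field; let $\xi$ be its contact form. Then $\xi(a)=a(z)$ for $a\in\fg_1$. Let $y=\xi(D)$. From $[D,a]=a$ we get $dy(a)=\xi(a)$. These fields $a$ span $\ker dz$, so $\xi=dy-w\,dz$ for a holomorphic function $w$.

The map $(z,w,y)\colon M\to\C^3$ is a local biholomorphism. Comparing Hamiltonians,
\[
a=a(z)\partial_y+a'(z)\partial_w,\qquad D=y\partial_y+w\partial_w.
\]
On each plane of constant $z$, the group of $\R D+\fg_1$ acts simply transitively on each side of the hyperplane $\Im y=\Im z\Re w$. The image of $M$ misses that hyperplane, because stabilisers are compact. The fibres of $M\to Y$ are connected. So, after perhaps changing the signs of $w$ and $y$, our map is an isomorphism onto $M_3$.

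\Step{5}{The other signatures}
Now $\fl\supseteq\so(\fg_1)$. (For definite signature in dimension three, use that $\so(3)$ has no subalgebra of dimension two.) So $\fg_1=\fa$ and $e\in\Omega$. Lift $\so(\fa)$ to a subalgebra of $\fg_0$. The algebra $\so(\fr)$ preserves $\Omega$. So $e^\perp\cap\fr$ is definite, with sign opposite to that of $e$, and $\Omega$ is a half line or a light cone.

Suppose that $\langle e,e\rangle<0$. Then $\dim\fa\ge4$, and $\fb$ lies in a positive $3$-plane orthogonal to $e$. The rotations of this $3$-plane commute with $e$. So their orbit through $p$ is tangent to $T_0=V_0\cong T_{[h]}Y$, and covers a conic in $Y$. It is an isotropic rational curve, a contradiction. So $\fa$ has signature $(3,d)$ for some $d\ge0$.

Let $\fc=\so(\fb+\R e)$. Scale $h$ and the inner product so that $b_1,b_2,e$ is an orthonormal basis of $\fb+\R e$, with $h(b_1)=1$ and $h(b_2)=i$. By \eqref{eq:sharp}, $h$ vanishes on $W$, and $h(x)=ih([x,e])$ for $x\in\fg_0$. So $h$ factors through a $\fc$-equivariant projection to $\fc\oplus(\fb+\R e)$. It vanishes on the rotation about $e$, and is real on the rotation about $b_1$. This gives (1) of Proposition~\ref{prop:twistor}, with $\mu_3=\langle e,\cdot\rangle$ on $\fa$.

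\Step{6}{Definiteness}
We verify (2) of that proposition for $V'=V_{1/2}\oplus V_1$. Since $\fr$ commutes with $\fr+W$, it suffices to show that $\langle e,[jx,x]\rangle>0$ for nonzero $x$ in $\fr$ and in $W$.

For $x\in\fr$, choose $jx\in\ff_0$, so that $[jx,e]=x$. As $jx$ acts conformally,
\[
\langle e,[jx,x]\rangle=2\langle x,e\rangle^2-\langle x,x\rangle>0.
\]
For $x\in W$, the bracket $[jx,x]$ lies in $\fr$. By Lemma~\ref{lem:Heis}, it does not lie in $-\overline\Omega$. This settles $d=0$.

For $d\ge1$, write $e=e_1+e_2$ with null vectors $e_1,e_2\in\overline\Omega$. Grade by the boost in $\so(\fr)$ with eigenvalues $1,-1$ on $e_1,e_2$. The algebra $\so(\fr)$ preserves the form $h([\cdot,\cdot])$ on $W$, so commutes with $j$. If $0\ne x\in W$ has weight $\lambda$, then $[jx,x]\ne0$ has weight $2\lambda$. So $\lambda\in\{0,\pm\frac12\}$. If $\lambda=0$, the weight one elements of $\so(\fr)$ kill $x$ and $jx$, hence kill $[jx,x]$. But they kill no nonzero vector of weight zero in $\fr$. So $\lambda=\pm\frac12$, and $[jx,x]$ is a positive multiple of $e_1$ or $e_2$. Brackets between the two weight spaces are orthogonal to $e$. This proves the inequality.

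The group $G$ has a noncentral abelian ideal, so $M$ is not compact. Proposition~\ref{prop:twistor} finishes the proof.
\end{proof}

\section{Dilations with two weights}\label{sec:two}
In this section we show that the remaining case comes from $\fsl_3(\R)$ acting on $\R^3$, and again yields a twistor space.

Let $\fa$ be a minimal abelian ideal with $\dim\fa\ge3$. Let $(D,e)$ come from Lemma~\ref{lem:dilation}, and suppose that $D$ has more than one weight on $\fa$. These weights lie in $\{1,\frac12,c\}$.

\subsection{The weights}
\begin{lemma}\label{lem:sl3}
We have $\dim\fa=3$, $\fl\supseteq\fsl(\fa)$ and $c=\frac12$. Moreover $\fg_1=\fr=\R e$ and $\dim\fg_{-1/2}=2$. All other weights of $\fg$ lie in $[0,\frac12]$.
\end{lemma}
\begin{proof}
By irreducibility, $\fl$ has a nonzero weight, hence a negative one. Let $\lambda<0$ be the lowest weight of $\fg$. By Lemma~\ref{lem:fibration}(2), $\lambda\le c-1$. By Lemma~\ref{lem:dilation}, if $\fr_{1/2}\ne0$ then $\lambda\le-\frac12$. These two facts imply that $\fa_\lambda=\fa_{2\lambda+1}=0$. So
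\[
\fu=\fg_\lambda\oplus\fa_{\lambda+1}
\]
is abelian. It consists of $\ad$-nilpotent elements, so embeds in $T$.

By \eqref{eq:sharp}, $\fu p$ lies in the complex space $T_\lambda+(\fa_{\lambda+1})_\C p$. Hence it contains a complex subspace of dimension at least
\[
\bigl(\dim_\R\fg_\lambda-\dim_\C T_\lambda\bigr)+\bigl(\dim_\R\fa_{\lambda+1}-\dim_\C(\fa_{\lambda+1})_\C p\bigr).
\]
The second term is nonnegative. By Lemma~\ref{lem:weights}(3), the first is at least $\frac12\dim_\R\fg_\lambda>0$. By Corollary~\ref{cor:abelian}, the sum is $1$ and $h|_\fu\ne0$. So $\lambda=c-1$ and $c<1$. Since $\fg_\lambda$ maps onto $\Hom(\fr_1,\fa/\fr)$, we get
\[
\dim_\R\fg_{c-1}=2,\qquad\fr_1=\R e,\qquad\dim_\C T_{c-1}=1,
\]
and $\fa_cp$ is totally real. By duality, $T_1=\C e(p)$ is the top weight space of $T$. So $\fg_1=\R e$, and $\fg$ has no weight above $1$.

By symmetry, $\fl_{1-c}\ne0$, so $c>0$. If $c<\frac12$ then $\fg_{1-c}$ is abelian, contradicting Lemma~\ref{lem:weights}(4). If $c>\frac12$ then $\ff_c$ is abelian. By Lemma~\ref{lem:weights}(3), $\ff_cp$ contains $(\fa_c)_\C p$, which has complex dimension at least two. This contradicts Corollary~\ref{cor:abelian}. So $c=\frac12$.

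The subspace $\R e+\fl_{-1/2}e$ is $\fl$-invariant, so $\dim\fa=3$. The spaces $\fl_{\pm1/2}$ have dimension two, so generate $\fsl(\fa)$.

The centraliser of $\fa$ contains $\fg_\nu$ for $-\frac12<\nu<0$, and meets $\fg_{-1/2}$ trivially. So the lowest such nonzero $\fg_\nu$ would be abelian, contradicting Lemma~\ref{lem:weights}(4). By duality there are no weights in $(\frac12,1)$ either.
\end{proof}

\subsection{The twistor lines}
\begin{proposition}\label{prop:two}
The manifold $M$ is the twistor space of a homogeneous quaternionic K\"ahler manifold of negative scalar curvature.
\end{proposition}
\begin{proof}
\Step{1}{The module structure of $\fg$}
By Mostow's theorem \cite{Mos56}, $\fg$ has a graded Levi subalgebra. So we can lift $\fsl_3=\fsl(\fa)$ to a graded subalgebra of $\fg$. Choose a basis $b_1,b_2$ of $\fa_{1/2}$ with $h(b_1)=1$ and $h(b_2)=i$, and let $b_3=e$. Denote the dual basis by $\beta_k$ and the matrix units by $X_{kl}$.

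A graded complement to $\fsl_3\oplus\fa$ has weights in $[0,\frac12]$. On the irreducible module with highest weight $(a,b)$, the top and bottom weights differ by $(a+b)/2$. So the complement is a sum of:
\begin{itemize}
\item trivial modules;
\item copies of $\fa$, with weights $0,0,\frac12$ on $b_1,b_2,b_3$;
\item a module $A\otimes\fa^*$, with weights $\frac12,\frac12,0$ on $\beta_1,\beta_2,\beta_3$, for a real vector space $A$.
\end{itemize}
The last commutes with $\fa$. By equivariance and the grading,
\[
[u\otimes\beta,v\otimes\beta']=\langle u,v\rangle\,\beta\times\beta'\in\fa,
\]
for a symmetric bilinear form on $A$, where $\beta_1\times\beta_2=b_3$ and cyclically.

\Step{2}{A circle in the stabiliser}
The element $R=X_{21}-X_{12}$ lies in $\ff_0$, commutes with $e$, and generates a circle. The orbit of $p$ under $\ff_0+\R e$ has tangent space $(T_0\cap T_pF)+T_1$, by Lemma~\ref{lem:weights}(3). So it is a homogeneous isotropic complex submanifold, and the circle has a fixed point in it. As $R$ commutes with $e$, the circle fixes a point $gp$ with $g$ in the group of $\ff_0$. Moving $p$ and the dilation by $g$ changes neither the grading nor $[h|_\fa]$. So assume that $R\in\fk$.

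Then $h\circ\ad R=ih$. By \eqref{eq:sharp}, $h$ vanishes on all weight spaces except $\fg_{\pm1/2}$. So it vanishes on the modules of the first two kinds. For $k=1,2$,
\[
h(X_{k3})=ih(b_k),\qquad h(X_{3k})=\kappa h(b_k),\qquad h(u\otimes\beta_k)=\eta(u)h(b_k),
\]
for some $\kappa\in\C$ and $\eta\in A_\C^*$.

For $0<\nu<\frac12$, the space $\fg_\nu$ lies in the centraliser of $\fsl_3$. This is a subalgebra on which $h$ vanishes. So $V_\nu=0$, by nondegeneracy of the symplectic form.

\Step{3}{Computing $\kappa$ and $\eta$}
Let $b_\pm=b_1\mp ib_2$, $X_\pm=X_{31}\mp iX_{32}$ and $\beta_\pm=\beta_1\mp i\beta_2$. The nonzero eigenvalues of $\ad R$ on $(\fg_{1/2})_\C$ are $\pm i$, with eigenspaces
\[
\mathcal E_\pm=\C b_\pm\oplus\C X_\pm\oplus A_\C\otimes\beta_\pm.
\]
Let $\fq_\pm=\fq\cap\mathcal E_\pm$. The space $T_{1/2}$ lies in $T_pF$, so $\fg_{1/2}\to T_{1/2}$ is an isomorphism by Lemma~\ref{lem:weights}. Hence $\mathcal E_+=\fq_+\oplus\overline{\fq_-}$.

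By \eqref{eq:q}, an element $y\in\mathcal E_-$ lies in $\fq$ just when $h([\fg_0,y])=0$. Only the $2i$-eigenspace of $\ad R$ in $(\fg_0)_\C$ contributes, and this is a line in $\fsl_3(\C)$. So $\fq_-$ is the kernel of $h'=h([X_{11}-X_{22},\cdot])$ on $\mathcal E_-$. Compute
\[
h'(b_-)=2,\qquad h'(X_-)=-2\kappa,\qquad h'(v\otimes\beta_-)=-2\eta(v).
\]
Thus $\fq_+$ is a line, say $\C x$.

Write $x=x_1+ix_2$ with $x_1,x_2\in\fg_{1/2}$. Then $x_2=jx_1$, and $x_1(p)=\frac12\bar x(p)$ is a nonzero vector of $V_p$. Lemma~\ref{lem:Heis} gives $[x_2,x_1]=se$ with $s>0$. So
\begin{equation}\label{eq:sign}
[x,\bar x]=2is\,e,\qquad s>0.
\end{equation}
On the other hand, $[x,\fq_-]\subseteq\fq\cap\C e=0$. So we can scale $x$ to get $[x,y]=h'(y)e$ for all $y\in\mathcal E_-$. The nonzero brackets between $\mathcal E_+$ and $\mathcal E_-$ are
\[
[X_+,b_-]=2e,\qquad[b_+,X_-]=-2e,\qquad[u\otimes\beta_+,v\otimes\beta_-]=2i\langle u,v\rangle e.
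\]
Therefore
\[
x=X_++\kappa b_++\zeta\otimes\beta_+,\qquad\eta=-i\langle\zeta,\cdot\rangle,
\]
for some $\zeta\in A_\C$. The equation $h(x)=0$ becomes $\kappa=\frac i2\langle\zeta,\zeta\rangle$.

For $v\in A$, the element $v\otimes\beta_3\in\ff_0$ commutes with $R$ and $\fa$. Moving $p$ by its exponential replaces $\eta$ by $\eta-i\langle v,\cdot\rangle$. Take $v=-\Re\zeta$. So we can assume that $\eta$ is real. Then $\Re\zeta$ lies in the kernel of $\langle\,,\rangle$, so $\kappa$ is imaginary and $\langle\zeta,\bar\zeta\rangle=-\langle\zeta,\zeta\rangle$. Now \eqref{eq:sign} reads
\[
2is=h'(\bar x)=2(\bar\kappa-\kappa)+2i\langle\zeta,\bar\zeta\rangle=-8\kappa.
\]
Hence $\kappa=-i/t$ with $t=4/s>0$.

\Step{4}{Conclusion}
Because $t>0$, the subalgebra
\[
\fc=\operatorname{span}\{R,\ X_{13}-tX_{31},\ X_{23}-tX_{32}\}
\]
is isomorphic to $\so(3)$. Its invariant complement in $\fsl_3$ is spanned by the $X_{k3}+tX_{3k}$ and by elements of weight zero. So $h$ vanishes on that complement. Thus $h$ factors through $\fc\oplus\fa\oplus A\otimes\fa^*$, a sum of copies of $\R^3$. In each copy it vanishes on the third axis. On the first axis it takes the real values
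\[
h(X_{23}-tX_{32})=-2,\qquad h(b_1)=1,\qquad h(u\otimes\beta_1)=\eta(u).
\]
This gives (1) of Proposition~\ref{prop:twistor}, with $\mu_3(e)\ne0$.

The subspace $V'=V_{1/2}\oplus V_1$ is Lagrangian. We have $[je,e]=e$. By Lemma~\ref{lem:Heis}, $[jy,y]$ is a positive multiple of $e$ for each nonzero $y\in\fg_{1/2}\cap\ker h$. As $e$ commutes with $\fg_{1/2}$, condition (2) follows. Again $M$ is not compact.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
In this section we assemble the classification, and then check that every manifold on the list is hyperbolic.

\subsection{Classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=(\Aut_VM)^0$. If $\fg$ is semisimple, apply Proposition~\ref{prop:ss}. Otherwise take a minimal abelian ideal $\fa$.

If $\dim\fa\ge3$, apply Lemma~\ref{lem:dilation}, and then Proposition~\ref{prop:one} or~\ref{prop:two}.

Suppose that $\fa=\R r$. Then $r$ is a Reeb vector field. Choose $D=jr$ and write $[D,r]=\alpha r$. If $\alpha=0$, then $D=ir$ along the orbit of $p$ under this abelian pair. So $r$ is $\C$-complete, and Proposition~\ref{prop:Reeb} applies. If $\alpha\ne0$, then $(D/\alpha,r/\alpha)$ is a dilation, and Proposition~\ref{prop:one} applies.

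Suppose that $\dim\fa=2$. If $Y$ is a point then $\fa=\C r$, and Proposition~\ref{prop:Reeb} applies. Otherwise $Y$ is a half plane and $\fl\supseteq\fsl_2(\R)$. The stabiliser of a line in $\fa$ is transitive on $Y$, hence on $M$. Replacing $G$ by its identity component, we are in the previous case.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that a transitive group of contact automorphisms preserves a Hermitian metric. Brody's reparameterisation, with the group used to recentre the discs, shows that the manifold is contact-hyperbolic unless it has a nonconstant entire isotropic curve.

\Step{1}{The three domains}
The affine symmetries of the bases of $M_1$ and $M_2$ rescale $dz\wedge dw$, and lift. So these are homogeneous. They are contact-hyperbolic by \cite[Theorem~1.2]{BMU}. On $M_3$, the maps
\[
(z,w,y)\mapsto\Bigl(az+b,\ \frac{tw+f'(z)}a,\ ty+f(z)\Bigr),
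\]
with $a,t>0$, $b\in\R$ and $f$ a real polynomial of degree at most two, form a simply transitive group. Along an entire isotropic curve in $M_3$, the function $z$ is constant, hence so is $y$. Then $\Re w$ is bounded above, so $w$ is constant too.

\Step{2}{Symmetric twistor spaces}
An entire isotropic curve in the twistor space of $B$ projects to a map $\gamma\colon\C\to B$. In real coordinates $a+ib$, it satisfies $\gamma_b=I\gamma_a$, where $I$ is a compatible complex structure, parallel along $\gamma$. So $\gamma$ is conformal and harmonic. It suffices to prove that $\gamma$ is constant.

If $B$ is symmetric, its isotropy algebra contains $\mathfrak{sp}(1)$, so the twistor space is homogeneous. For a tangent vector $v\ne0$, the bracket $[v,Iv]$ has a nonzero component in $\mathfrak{sp}(1)$. So the planes spanned by $v,Iv$ have sectional curvature bounded above by a negative constant. By the Ahlfors--Schwarz lemma, $\gamma$ is constant.

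\Step{3}{The other twistor spaces}
By \cite{BL23} and Cort\'es's description of the Alekseevskii spaces \cite{Cor00}, a nonsymmetric $B$ has a transitive isometry algebra
\[
\bigl(\R D\oplus\so(3,d)\bigr)\oplus W\oplus\R^{3,d}.
\]
Here $\ad D$ has eigenvalues $0,\frac12,1$ on the three summands. The isotropy algebra is $\so(3)\oplus\so(d)$, and $\so(3)$ rotates the compatible complex structures. So the twistor space is homogeneous. The tangent space of $B$ is the orthogonal sum
\[
\R D\oplus\R^3\oplus\R^d\oplus(\R^3\otimes\R^d)\oplus W.
\]
The subspace $\R D\oplus\R^3$ is a quaternionic line. The subspace $\R^d\oplus(\R^3\otimes\R^d)$ is the tensor product of the quaternions with $\R^d$, with $\R^3$ as the imaginary quaternions.

Scale so that $|D|=1$. The character equal to $-1$ on $D$ defines a function $\phi$ on $B$ with invariant differential. At the base point its gradient is $-D$, and its Hessian is $\langle[D,v],v\rangle$. Since $ID\in\R^3$,
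\begin{align*}
\langle v,D\rangle^2+\langle Iv,D\rangle^2&=\langle Iv,ID\rangle^2+\langle v,ID\rangle^2\\
&\le\operatorname{Hess}\phi(v,v)+\operatorname{Hess}\phi(Iv,Iv).
\end{align*}
So $-e^{-\phi\circ\gamma}$ is subharmonic and negative on $\C$, hence constant. Therefore $\gamma$ is tangent to the invariant distribution given by $\R^3\otimes\R^d$. It lies in a leaf, a copy of the symmetric space of $\so(3,d)$, and is harmonic there.

Choose an orthonormal basis $I,I',I''$ of the imaginary quaternions with $II'=I''$. If $v$ and $Iv$ both lie in $\R^3\otimes\R^d$, then
\[
v=I'\otimes v'+I''\otimes v'',\qquad Iv=I''\otimes v'-I'\otimes v''.
\]
The $\so(3)$-component of $[v,Iv]$ is a nonzero multiple of $(|v'|^2+|v''|^2)\,I'\wedge I''$. So these planes are negatively curved in the leaf, and $\gamma$ is constant as before.

\Step{4}{Distinguishing the examples}
Twistor spaces contain rational curves, and $M_1,M_2,M_3$ do not. The entire curves of $M_1$ and $M_2$ form holomorphic foliations, whose leaf spaces are the ball and the bidisc. The entire curves of $M_3$ lie in the lines on which $z$ and $y-iw\Im z$ are constant. This foliation is not holomorphic.

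On a homogeneous twistor space, the metric of $B$ induces a Hermitian metric on $L$. Up to scale, it is the only one invariant under the transitive isometry group. So it is the one preserved by the whole automorphism group, which acts properly. Its curvature form recovers the twistor fibres, as the orthogonal complement of $V$, and the metric of $B$, as its restriction to $V$ \cite{Sal82}. Isomorphic twistor spaces therefore have homothetic bases.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows because homogeneous Einstein $4$-manifolds are locally symmetric \cite{Jen69}.

For (2), the twistor fibres are rational curves on which $L$ has degree two. So every Hamiltonian has a zero, and there is no Reeb vector field at all.

Every manifold in Theorem~\ref{thm:main} contains a nonconstant entire curve. This gives (3).

In (4), $\Aut_VM$ contains a lattice, so $\fg$ is unimodular. If $\fg$ is not semisimple then, since $\dim M\ge5$, a minimal abelian ideal has dimension at least three. Proposition~\ref{prop:one} or Lemma~\ref{lem:sl3} then shows that $\ad D$ has positive trace, a contradiction. So Proposition~\ref{prop:ss} applies.
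\end{proof}

\end{document}
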